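\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Pt}{\mathcal{P}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Var}{\mathcal{V}}
\newcommand{\Nb}{\overline{N}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Frobenius reciprocity and source algebras of blocks}
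\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a $p$-block of a finite group, with defect group $D$ and
fusion system $\F$. An almost source algebra of $B$ has a basis
permuted by $D\times D$, and this biset defines a transfer. We show
that the transfer satisfies Frobenius reciprocity precisely when the
basis can be chosen to consist of units.

We prove that every block has an almost source algebra with this
property, and that there is a unique smallest one. Its basis is a
characteristic biset for $\F$. Barker and Gelvin had obtained
existence for $p$-solvable groups.

They also conjectured that the source algebra itself has an invariant
basis of units. We disprove this at every prime, using the principal
blocks of $S_7$ for $p=2$ and of $GL_{p+1}(q)$ for odd $p$ dividing
$q-1$. We also settle Rickard's question on inverse images of block
varieties: the answer is yes for the idempotent constructed here, and
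no for source idempotents.
\end{abstract}

\maketitle

\section*{Introduction}
A finite group is a biset over its Sylow $p$-subgroup $S$, and this
biset projects the mod $p$ cohomology of $S$ onto the stable elements.
Linckelmann and Webb isolated the properties responsible for this, and
Broto--Levi--Oliver \cite{BLO} showed that every saturated fusion
system has a biset with those properties, now called a characteristic
biset. In \cite{R2}, Ragnarsson showed that invariance under fusion
forces a Frobenius reciprocity relation, so that one obtains a
\emph{retractive transfer}. He also used that relation in the opposite
direction, as an axiom from which the local structure can be
recognized. Both directions have analogues for blocks (Theorem \ref{thm:Recognition}).

Let $B$ be a block of a finite group, with defect group $D$ and fusion
system $\F$. The part of the group is now played by an algebra $fBf$,
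where $f$ is an almost source idempotent. When $f$ is primitive, this
is Puig's source algebra. Such an algebra has a basis permuted by
$D\times D$, and the basis is built from the morphisms of $\F$. The
difficulty is to decide whether it is invariant under $\F$. This is so
if the basis consists of units, and Barker and Gelvin conjectured that
every source algebra has an invariant basis of units
\cite[Conjecture 1.5]{BG}. They proved that a block of a $p$-solvable
group has some almost source algebra with such a basis. For a
principal block one can use $B$ itself. For blocks in general, as far
as we know, even this existence statement has been open.

We settle both problems. In Section \ref{sec:Biset} we show that an
invariant basis of units exists if and only if the biset satisfies
Frobenius reciprocity. In Section \ref{sec:Construction} we construct,
for every block, a smallest almost source idempotent $s$ for which
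this happens (Theorem \ref{thm:Main}). In Section \ref{sec:Examples}
we show that $s$ need not be primitive, so that the conjecture is
false at every prime (Theorem \ref{thm:Counter}). One mechanism
underlies both results. A multiplicity module without free summands
can acquire some when it is restricted to a smaller normalizer. A
primitive idempotent must discard those summands, but the block always
has enough of them to put them back.

The same problem arises for support varieties. Kawai \cite{Ka} proved
that, when $D$ is abelian and $i$ is a source idempotent, the variety
of the $kD$-module $iM$ is the full inverse image of the block variety
of $M$. Rickard asked whether this holds in general. Linckelmann
\cite{L3} gave a partial answer, which yields the formula whenever the
$kD$-module in question is invariant under $\F$. We show in Section
\ref{sec:Cohomology} that the formula always holds for $s$, and in
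Section \ref{sec:Examples} that it can fail for $i$.

Several of our tools come from earlier work. The equivalence between
invariant bases of units and invariance of multiplicities is due to
Barker--Gelvin \cite{BG}, who credit Linckelmann with the consequence
for bisets. Cocone\c{t}--Todea \cite{CT} studied their conjecture by
means of hyperfocal subalgebras and basic Morita equivalences. The
fixed point form of Frobenius reciprocity is taken from
Ragnarsson--Stancu \cite{RS}. Our induction follows the construction
of characteristic bisets in \cite{BLO,R1}, and its minimality is
analogous to results of Reeh \cite{Re} and Gelvin--Reeh \cite{GR}. For
bisets one may add as many orbits as one likes. The new point in
Section \ref{sec:Construction} is that all corrections can be made
inside $B$.

\section{A short review of blocks}\label{sec:Review}
The material in this section is standard and can be found in
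\cite{L2,Th}. Throughout, $k$ is an algebraically closed field of
characteristic $p$, and $\Oh$ is either $k$ or a complete discrete
valuation ring with residue field $k$. We fix a finite group $G$ and a
block $B=\Oh Gb$. Modules are finitely generated.

\subsection{The fusion system of a block}
For a $p$-subgroup $Q\le G$, the Brauer homomorphism
$\Br_Q\colon(\Oh G)^Q\to kC_G(Q)$ discards the group elements outside
$C_G(Q)$ and reduces the remaining coefficients to $k$. Fix a maximal
$B$-Brauer pair $(D,e_D)$. For $Q\le D$, let $e_Q$ be the unique block
idempotent of $kC_G(Q)$ with $(Q,e_Q)\le(D,e_D)$. The algebra
$kC_G(D)e_D$ is Morita equivalent to $kZ(D)$.

The fusion system $\F$ of $B$ has as morphisms $\varphi\colon Q\to R$
the maps $u\mapsto gug^{-1}$ for which ${}^gQ\le R$ and
${}^ge_Q=e_{{}^gQ}$. We say that $g$ \emph{represents} $\varphi$. It
then represents every restriction of $\varphi$. The fusion system is
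saturated, which means the following.
\begin{itemize}
\item[(I)] If $Q\le D$ is fully normalized, then it is fully
centralized and $\Aut_D(Q)$ is a Sylow $p$-subgroup of $\Aut_\F(Q)$.
\item[(II)] If $\varphi\in\Hom_\F(Q,D)$ has fully centralized image,
then $\varphi$ extends in $\F$ to the group of those $d\in N_D(Q)$ for
which $\varphi c_d\varphi^{-1}\in\Aut_D(\varphi Q)$.
\end{itemize}
Here $c_d$ is conjugation by $d$, and $Q$ is fully normalized (or
centralized) if its normalizer (or centralizer) in $D$ has maximal
order among its $\F$-conjugates.

\begin{definition}\label{def:AlmostSource}
An idempotent $f\in B^D$ is an \emph{almost source idempotent} if
$\Br_D(f)\neq0$ and $\Br_Q(f)\in kC_G(Q)e_Q$ for all $Q\le D$. It is a
\emph{source idempotent} if, in addition, it is primitive in $B^D$. An
almost source idempotent $f$ is \emph{$\F$-stable} if $g^{-1}fg$ is
conjugate to $f$ in $B^P$ whenever $P\le D$ and $g$ represents a
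morphism $\varphi\in\Hom_\F(P,D)$.
\end{definition}

Source idempotents exist. If $f$ is $\F$-stable, then restricting $fB$
along $\varphi$ and along the inclusion gives isomorphic
$\Oh P$-$B$-bimodules. The same then holds for the $\Oh P$-modules
obtained from $fM$, for any $B$-module $M$, and we say that $fM$ is
$\F$-stable.

\subsection{Multiplicity modules}
A \emph{local pair} $x=(Q,L)$ consists of a $p$-subgroup $Q\le G$ and
the isomorphism class of a simple $kC_G(Q)\Br_Q(b)$-module $L$. Its
\emph{order} is $|x|=|Q|$. Local pairs are another description of
Puig's local pointed groups, and $G$ acts on them by conjugation.

Let $P$ be a $p$-subgroup containing $Q$. Write $N_P(x)$ for the
stabilizer of $x$ in $P$, and put $\Nb_P(x)=N_P(x)/Q$. This $p$-group
acts on the quotient algebra $\End_k(L)$ of $B^Q$, and the action
comes from a unique $k\Nb_P(x)$-module structure on $L$. For an
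idempotent $f\in B^P$, put
\[ V_x(f)=\Br_Q(f)L\qquad\text{and}\qquad m_x(f)=\dim_kV_x(f). \]
We call $m_x(f)$ the \emph{mark} of $f$ at $x$. The space $V_x(f)$ is
a direct summand of the $k\Nb_P(x)$-module $L$. It is additive on
orthogonal sums of idempotents, and its isomorphism type depends only
on the conjugacy class of $f$ in $B^P$.

Let $j_x$ be a primitive idempotent of $B^Q$ with $m_x(j_x)\ne0$. It is
unique up to conjugacy. For a local pair $y=(R,L')$ we write $y\le x$
if $R\le Q$ and $m_y(j_x)\neq0$. In that case the Brauer pair
determined by $y$ is contained in the one determined by $x$
\cite[\S40]{Th}. The next statement is Puig's theory of defects,
specialized to $p$-groups.

\begin{theorem}[{\cite{Pu}, \cite[\S\S18--19]{Th}}]\label{thm:Puig}
Let $P\le G$ be a $p$-subgroup and $j$ a primitive idempotent of
$B^P$. There is a local pair $x=(Q,L)$ with $Q\le P$, unique up to
$P$-conjugacy and called the \emph{defect} of $j$, with the following
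properties. Here $y$ denotes a local pair whose subgroup lies in $P$.
\begin{itemize}
\item[(a)] If $m_y(j)\ne0$, then $y\le{}^ux$ for some $u\in P$. In
particular $|y|\le|x|$, with equality only if $y$ is $P$-conjugate to
$x$.
\item[(b)] $V_x(j)$ is free of rank one over $k\Nb_P(x)$. If $y$ is
not $P$-conjugate to $x$, then $V_y(j)$ has no nonzero free summand
over $k\Nb_P(y)$.
\item[(c)] Every primitive idempotent of $B^P$ with defect $x$ is
conjugate to $j$.
\item[(d)] $jB$ is a direct summand of $\Oh P\otimes_{\Oh Q}j_xB$.
\end{itemize}
\end{theorem}

For an idempotent $f\in B^P$, let $n^P_x(f)$ be the number of terms
with defect $x$ in a decomposition of $f$ into orthogonal primitive
idempotents of $B^P$. We say that $f'$ is \emph{contained} in $f$ if
some conjugate of $f'$ in $B^P$ lies in $fB^Pf$. By (c), this means
that $n^P_x(f')\le n^P_x(f)$ for all $x$, and $f'$ is conjugate to $f$
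exactly when equality holds for all $x$.

\begin{lemma}\label{lem:Marks}
Let $f,f'\in B^P$ be idempotents, and consider local pairs whose
subgroups lie in $P$.
\begin{itemize}
\item[(a)] $V_x(f)$ is the direct sum of a free module of rank
$n^P_x(f)$ and a module without nonzero free summands. The latter
depends only on the numbers $n^P_y(f)$ with $|y|>|x|$.
\item[(b)] If $m_y(f)=m_y(f')$ for all $y$ with $|y|>d$, then
$n^P_y(f)=n^P_y(f')$ for all such $y$. In particular, idempotents with
the same marks are conjugate.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), decompose $f$ and apply Theorem \ref{thm:Puig}(a)--(c) and
the Krull--Schmidt theorem. Taking dimensions in (a) expresses
$n^P_x(f)$ in terms of $m_x(f)$ and the numbers $n^P_y(f)$ with
$|y|>|x|$. Downward induction on the order gives (b).
\end{proof}

Let $\Pt$ be the set of local pairs $(Q,L)$ with $Q\le D$ and
$e_QL=L$. It has exactly one member $x_D$ of order $|D|$, which is the
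defect of every source idempotent. If $g$ represents a morphism
$\varphi$ of $\F$ whose domain contains $Q$, and $x=(Q,L)\in\Pt$, then
$\varphi x:={}^gx$ lies in $\Pt$ and does not depend on $g$. This
divides $\Pt$ into \emph{$\F$-classes}.

\begin{lemma}\label{lem:AlmostSource}
Let $f$ be an almost source idempotent.
\begin{itemize}
\item[(a)] Let $g$ represent $\varphi\in\Hom_\F(P,D)$, and let $y$ be
a local pair whose subgroup lies in $P$. If $y\in\Pt$, then
$m_y(g^{-1}fg)=m_{\varphi y}(f)$. Otherwise
$m_y(g^{-1}fg)=m_y(f)=0$.
\item[(b)] $f$ is $\F$-stable if and only if its marks are constant on
each $\F$-class.
\item[(c)] $\Br_Q(f)\neq0$ for all $Q\le D$. If $Q$ is fully
centralized, then $m_x(f)>0$ for all $x=(Q,L)\in\Pt$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) holds because ${}^ge_R=e_{\varphi R}$ for all $R\le P$. Part
(b) follows from (a) and Lemma \ref{lem:Marks}(b). The first claim in
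(c) holds because $\Br_D(f)$ is a truncation of $\Br_Q(f)$. If $Q$ is
fully centralized, then $R=C_D(Q)$ is a defect group of $kC_G(Q)e_Q$
\cite[\S8.5]{L2}. The idempotent $\Br_Q(f)$ is fixed by $R$, and
$\Br_R(\Br_Q(f))=\Br_{QR}(f)\ne0$. It therefore contains a source
idempotent of $kC_G(Q)e_Q$, and a source idempotent annihilates no
simple module of its block \cite[\S6.4]{L2}.
\end{proof}

\subsection{Bisets}
Let $\Omega$ be a finite $(D,D)$-biset that is free on both sides. We
regard it as a $D\times D$-set by $(a,c)\omega=a\omega c^{-1}$. Each
stabilizer has the form
$\Delta(Q,\varphi)=\{(\varphi(u),u)\mid u\in Q\}$, where $Q\le D$ and
$\varphi\colon Q\to D$ is injective.

\begin{definition}
The biset $\Omega$ is \emph{$\F$-generated} if all these maps
$\varphi$ lie in $\F$. It is \emph{$\F$-stable} if, for every
$\varphi\in\Hom_\F(P,D)$ and on either side, its restrictions along
$\varphi$ and along the inclusion are isomorphic bisets. It is
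\emph{characteristic} if it has both properties and $|\Omega|/|D|$ is
prime to $p$.
\end{definition}

The biset $\Omega$ induces the \emph{transfer}
\[ t_\Omega=\sum\tr_Q^D\circ\,\varphi^*\colon H^*(D,k)\longrightarrow H^*(D,k), \]
with one term for each orbit $(D\times D)/\Delta(Q,\varphi)$.

\section{Retractive idempotents}\label{sec:Setting}
Let $f$ be an almost source idempotent. The algebra $fBf$ is a direct
summand of the permutation module $\Oh G$ for the $p$-group
$D\times D$. It therefore has an \emph{invariant basis} $\Omega_f$,
that is, an $\Oh$-basis permuted by $D\times D$. This biset is free on
both sides, and is determined up to isomorphism by $f$.

Ragnarsson's relation
$(\omega\wedge\omega)\circ\Delta\simeq(\omega\wedge1)\circ\Delta\circ\omega$
from \cite[Section 5.2]{R2} takes the following form for bisets.

\begin{definition}\label{def:Retractive}
A biset $\Omega$ satisfies \emph{Frobenius reciprocity} if the two
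actions of $D^3$ on $\Omega\times\Omega$ in which $(a,a',a'')$ sends
$(\omega,\omega')$ to
\[ (a\omega a''^{-1},\,a'\omega'a''^{-1})\qquad\text{and to}\qquad
   (a\omega a'^{-1},\,a'\omega'a''^{-1}) \]
give isomorphic $D^3$-sets. An almost source idempotent $f$ is
\emph{retractive} if $\Omega_f$ satisfies Frobenius reciprocity and
$|\Omega_f|/|D|$ is prime to $p$.
\end{definition}

When $\Omega$ is a group containing $D$, an isomorphism is given by
$(\omega,\omega')\mapsto(\omega\omega'^{-1},\omega')$. For a block,
three questions present themselves.
\begin{itemize}
\item[$\bullet$] What does Frobenius reciprocity say about the algebra
$fBf$?
\item[$\bullet$] Does a retractive idempotent exist, and is there a
canonical one?
\item[$\bullet$] Is a source idempotent always retractive?
\end{itemize}

The first is answered by Theorem \ref{thm:Recognition}, and the others
by the next two theorems. To state them, let $H^*(B)\subseteq H^*(D,k)$
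be the block cohomology, which is the subalgebra of $\F$-stable
elements. Let $r\colon\Var_D\to\Var_B$ be the induced map of maximal
ideal spectra. We write $\Var_D(N)$ for the support variety of a
$kD$-module $N$, and $\Var_B(M)$ for Linckelmann's block variety of a
$B$-module $M$ when $\Oh=k$.

\begin{theorem}\label{thm:Main}
Every block $B$ has an almost source idempotent $s$ with the following
properties.
\begin{itemize}
\item[(i)] $s$ is $\F$-stable and is contained in every $\F$-stable
almost source idempotent. This determines $s$ up to conjugacy in
$B^D$.
\item[(ii)] $sBs$ has an invariant basis consisting of units.
\item[(iii)] $s$ is retractive, and $\Omega_s$ is a characteristic
biset for $\F$.
\item[(iv)] The transfer of $\Omega_s$ is a nonzero scalar multiple of
an $H^*(B)$-linear projection of $H^*(D,k)$ onto $H^*(B)$.
\item[(v)] If $\Oh=k$, then $\Var_D(sM)=r^{-1}(\Var_B(M))$ for every
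$B$-module $M$.
\end{itemize}
\end{theorem}
\begin{proof}
We collect results proved below. Proposition \ref{prop:Exists}
constructs an idempotent $s$ satisfying (i) with $m_{x_D}(s)=1$. By
Lemma \ref{lem:Augmentation}, $|\Omega_s|/|D|$ is prime to $p$. Parts
(ii) and (iii) then follow from Lemma \ref{lem:FixedPoints} and
Theorem \ref{thm:Recognition}. Parts (iv) and (v) are Propositions
\ref{prop:Transfer} and \ref{prop:Variety}.
\end{proof}

\begin{theorem}\label{thm:Counter}
If $p=2$, let $G=S_7$. If $p$ is odd, let $G=GL_{p+1}(q)$, where
$q\equiv1\pmod p$. Let $B$ be the principal block and $i$ a source
idempotent.
\begin{itemize}
\item[(i)] The source algebra $iBi$ has no invariant basis consisting
of units. The biset $\Omega_i$ is not $\F$-stable, and $i$ is not
retractive.
\item[(ii)] If $\Oh=k$, there is a $B$-module $M$ with
$\Var_D(iM)\neq r^{-1}(\Var_B(M))$.
\end{itemize}
\end{theorem}

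Theorem \ref{thm:Counter} is proved in Section \ref{sec:Examples}.

\section{The biset of an almost source idempotent}\label{sec:Biset}
In this section $f$ is an almost source idempotent, $A=fBf$ and
$\Omega=\Omega_f$. In \ref{sub:Fixed} we express the fixed points of
$\Omega$ in terms of Cartan matrices. In \ref{sub:Recognition} we use
the positivity of these matrices to recover the stability of $f$ from
Frobenius reciprocity.

\subsection{Fixed points}\label{sub:Fixed}
For injective homomorphisms $\varphi,\chi\colon Q\to D$, put
\[ \mu(\varphi,\chi)=\bigl|\{\omega\in\Omega\mid
   \varphi(u)\omega=\omega\chi(u)\text{ for all }u\in Q\}\bigr|. \]
For $\varphi\in\Hom_\F(Q,D)$, define the vector
\[ \mathbf m_\varphi=\bigl(m_{\varphi(Q,L)}(f)\bigr)_L, \]
indexed by the simple $kC_G(Q)e_Q$-modules. We pair such vectors by
the Cartan matrix of $kC_G(Q)e_Q$. This pairing $\langle-,-\rangle$ is
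symmetric and positive definite, and its matrix has nonnegative
entries.

\begin{lemma}\label{lem:FixedPoints}
The biset $\Omega$ is $\F$-generated. For
$\varphi,\chi\in\Hom_\F(Q,D)$ we have
\[ \mu(\varphi,\chi)=\langle\mathbf m_\varphi,\mathbf m_\chi\rangle. \]
\end{lemma}
\begin{proof}
The number $\mu(\varphi,\chi)$ is the dimension of the Brauer quotient
of $A$ at the subgroup $\{(\varphi(u),\chi(u))\mid u\in Q\}$. Suppose
that $Q\le D$, and that $\varphi$ and $\chi$ are conjugation by
elements $g$ and $h$ of $G$. The map $a\mapsto g^{-1}ah$ identifies
$A$, with the action of this subgroup, and $(g^{-1}fg)B(h^{-1}fh)$,
with the conjugation action of $Q$. Hence
\begin{equation}\label{eq:Quotient}
\mu(\varphi,\chi)=\dim_k\Br_Q(g^{-1}fg)\,kC_G(Q)\,\Br_Q(h^{-1}fh).
\end{equation}
If $g$ and $h$ represent morphisms in $\F$, both idempotents lie in
$kC_G(Q)e_Q$. Their ranks on the simple modules are the entries of
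$\mathbf m_\varphi$ and $\mathbf m_\chi$, and the formula follows.

Now suppose that $\Delta(Q,\varphi)$ fixes a point of $\Omega$. Since
$A$ is a summand of $\Oh G$, it also fixes some $g\in G$, and
$\varphi$ is conjugation by $g$. Apply \eqref{eq:Quotient} with $h=1$.
The two idempotents lie in the blocks $g^{-1}e_{\varphi Q}g$ and
$e_Q$, so these blocks coincide. Thus $\varphi$ is in $\F$.
\end{proof}

\begin{lemma}\label{lem:Augmentation}
We have $|\Omega|/|D|\equiv m_{x_D}(f)^2\,|\Out_\F(D)|\pmod p$. In
particular, $|\Omega|/|D|$ is prime to $p$ if $m_{x_D}(f)$ is.
\end{lemma}
\begin{proof}
An orbit has size $|D|$ or size divisible by $p|D|$. The points in
orbits of size $|D|$ are those fixed by $\Delta(D,\varphi)$ for some
$\varphi\in\Aut_\F(D)$, which is then unique. The Cartan matrix of
$kC_G(D)e_D$ is $(|Z(D)|)$. By Lemma \ref{lem:FixedPoints}, the number
of these points is
\[ |\Aut_\F(D)|\,|Z(D)|\,m_{x_D}(f)^2=|D|\,|\Out_\F(D)|\,m_{x_D}(f)^2. \]
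Finally, $|\Out_\F(D)|$ is prime to $p$ by axiom (I).
\end{proof}

\subsection{Recognizing stability}\label{sub:Recognition}
The following lemma allows us to test stability using only those
morphisms that have fixed points in $\Omega$.

\begin{lemma}\label{lem:Connected}
Suppose that $\mu(\varphi,\chi)\neq0$ implies
$\mathbf m_\varphi=\mathbf m_\chi$, for all $Q\le D$ and all
$\varphi,\chi\in\Hom_\F(Q,D)$. Then $f$ is $\F$-stable.
\end{lemma}
\begin{proof}
Choose $\varphi$ with fully centralized image. By Lemma
\ref{lem:AlmostSource}(c), all entries of $\mathbf m_\varphi$ are
positive, while every $\mathbf m_\chi$ is nonzero with nonnegative
entries. So $\mu(\varphi,\chi)>0$ for every $\chi\in\Hom_\F(Q,D)$, and
$\mathbf m_\chi$ is independent of $\chi$. Now apply Lemma
\ref{lem:AlmostSource}(b).
\end{proof}

\begin{theorem}\label{thm:Recognition}
The following conditions on an almost source idempotent $f$ are
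equivalent.
\begin{itemize}
\item[(a)] $f$ is $\F$-stable.
\item[(b)] $fBf$ has an invariant basis consisting of units.
\item[(c)] $\Omega_f$ is $\F$-stable.
\item[(d)] $\Omega_f$ satisfies Frobenius reciprocity.
\end{itemize}
\end{theorem}

The implications (a)$\Leftrightarrow$(b)$\Rightarrow$(c) are
essentially those of \cite{BG}, and (c)$\Rightarrow$(d) is the biset
form of the argument in \cite[Section 5.2]{R2}. We include them to
keep the proof complete.

\begin{proof}
(a)$\Rightarrow$(b). Choose orbit representatives in $\Omega$. Let
$\omega$ be one of them, with stabilizer $\Delta(Q,\varphi)$, and let
$g$ represent $\varphi$. By (a), $g^{-1}fg=wfw^{-1}$ for a unit $w$ of
$B^Q$. Then $v_\omega=gwf=fgw$ is a unit of $A$ fixed by
$\Delta(Q,\varphi)$. There is thus a $D\times D$-endomorphism $\theta$
of $A$ sending each representative $\omega$ to $v_\omega$. Provided
that the image of $\lambda\in\Oh$ avoids a finite subset of $k$, the
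map $1+\lambda\theta$ is bijective and all the elements
$\omega+\lambda v_\omega=v_\omega(v_\omega^{-1}\omega+\lambda f)$ are
units. Since $k$ is infinite, such a $\lambda$ exists, and
$(1+\lambda\theta)\Omega$ is the required basis.

(b)$\Rightarrow$(a). We may take $\Omega$ to consist of units. Let $g$
and $h$ represent $\varphi,\chi\in\Hom_\F(Q,D)$, and let
$\omega\in\Omega$ be counted by $\mu(\varphi,\chi)$. The elements
$g^{-1}\omega h$ and $h^{-1}\omega^{-1}g$ lie in $B^Q$, and their two
products are $g^{-1}fg$ and $h^{-1}fh$. These idempotents therefore
have the same rank on every $B^Q$-module. So
$\mathbf m_\varphi=\mathbf m_\chi$, and Lemma \ref{lem:Connected}
applies.

(a)$\Rightarrow$(c). Let $Q\le D$ and $\varphi\in\Hom_\F(Q,D)$, and let
$\chi\colon Q\to D$ be injective. By Lemma \ref{lem:FixedPoints}, the
numbers $\mu(\varphi,\chi)$ and $\mu(\chi,\varphi)$ vanish unless
$\chi$ is in $\F$. If $\chi$ is in $\F$, they are independent of
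$\varphi$ by (a) and the same lemma. Finite sets with a group action
are determined by their numbers of fixed points, so (c) follows.

To deal with (d), we also count fixed points. Since $\Omega$ is free
on both sides, a subgroup of $D^3$ with a fixed point in either action
of Definition \ref{def:Retractive} has the form
$\{(\psi(u),\varphi(u),\chi(u))\mid u\in Q\}$, with
$\psi,\varphi,\chi\colon Q\to D$ injective. Hence (d) holds if and
only if
\begin{equation}\label{eq:Frobenius}
\mu(\psi,\chi)\,\mu(\varphi,\chi)=\mu(\psi,\varphi)\,\mu(\varphi,\chi)
\end{equation}
for all such $\psi,\varphi,\chi$.

(c)$\Rightarrow$(d). If $\mu(\varphi,\chi)\ne0$, then
$\varphi\chi^{-1}$ is in $\F$. Stability on the right gives
$\mu(\psi,\chi)=\mu(\psi,\varphi)$, which proves \eqref{eq:Frobenius}.

(d)$\Rightarrow$(a). Let $\varphi,\chi\in\Hom_\F(Q,D)$ satisfy
$\mu(\varphi,\chi)\neq0$. By \eqref{eq:Frobenius} and Lemma
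\ref{lem:FixedPoints}, we have
$\langle\mathbf m_\psi,\mathbf m_\chi-\mathbf m_\varphi\rangle=0$ for
$\psi=\chi$ and for $\psi=\varphi$. Subtracting gives
\[ \langle\mathbf m_\chi-\mathbf m_\varphi,\,
   \mathbf m_\chi-\mathbf m_\varphi\rangle=0. \]
The pairing is positive definite, so
$\mathbf m_\chi=\mathbf m_\varphi$, and Lemma \ref{lem:Connected}
applies.
\end{proof}

\section{Constructing the smallest retractive idempotent}
\label{sec:Construction}
By the preceding section, it remains to find an almost source
idempotent whose marks are constant on $\F$-classes.

\begin{proposition}\label{prop:Exists}
There is an $\F$-stable almost source idempotent $s$ with
$m_{x_D}(s)=1$ that is contained in every $\F$-stable almost source
idempotent.
\end{proposition}

We start from a source idempotent and correct its marks one $\F$-class
at a time. The first lemma selects the member of a class with which
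the other members will be compared.

\begin{lemma}\label{lem:Extension}
Each $\F$-class $\Cl\subseteq\Pt$ has a member $x_0$ with the
following property. For every $x\in\Cl$ there is a morphism
$\varphi\in\Hom_\F(N_D(x),D)$ with $\varphi x=x_0$.
\end{lemma}
\begin{proof}
Choose a member of $\Cl$ whose subgroup $Q_0$ is fully normalized. By
(I), a Sylow $p$-subgroup of its stabilizer in $\Aut_\F(Q_0)$ can be
conjugated into $\Aut_D(Q_0)$. We obtain a member $x_0=(Q_0,L_0)$ of
$\Cl$ whose stabilizer $\Gamma\le\Aut_\F(Q_0)$ has a Sylow
$p$-subgroup contained in $\Aut_D(Q_0)$.

Given $x=(Q,L)\in\Cl$, choose an isomorphism $\varphi\colon Q\to Q_0$
in $\F$ with $\varphi x=x_0$. The automorphisms
$\varphi c_d\varphi^{-1}$ with $d\in N_D(x)$ form a $p$-subgroup of
$\Gamma$. After composing $\varphi$ with an element of $\Gamma$, we
may assume that this subgroup lies in $\Aut_D(Q_0)$. Then $\varphi$
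extends to $N_D(x)$ by (II).
\end{proof}

The next lemma is the main step. It shows that the correction needed
at $x$ is a nonnegative integer, and that the complement of the
idempotent built so far is large enough to supply it.

\begin{lemma}\label{lem:Comparison}
Let $f$ be an almost source idempotent and let $x=(Q,L)\in\Pt$. Suppose
that $n^D_x(f)=0$, and that the marks of $f$ are constant on every
$\F$-class of order greater than $|x|$. Put $N=N_D(x)$, and let $g$
represent $\varphi\in\Hom_\F(N,D)$. Then
\[ V_x(g^{-1}fg)\cong V_x(f)\oplus k[N/Q]^a \]
as $k[N/Q]$-modules, where $0\le a\le n^D_x(b-f)$. In particular,
\[ m_{\varphi x}(f)=m_x(f)+a\,|N/Q|. \]
\end{lemma}
\begin{proof}
Put $f'=g^{-1}fg$, and regard $f$ and $f'$ as idempotents of $B^N$. By
the hypothesis and Lemma \ref{lem:AlmostSource}(a), they have the same
marks at all local pairs of order greater than $|x|$ whose subgroups
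lie in $N$. Lemma \ref{lem:Marks}(b) gives $n^N_y(f)=n^N_y(f')$ for
all these pairs $y$. By Lemma \ref{lem:Marks}(a) with $P=N$, the
$k[N/Q]$-modules $V_x(f)$ and $V_x(f')$ become isomorphic once their
free summands are removed.

We have $\Nb_D(x)=\Nb_N(x)=N/Q$, so we can also apply Lemma
\ref{lem:Marks}(a) with $P=D$. As $n^D_x(f)=0$, the module $V_x(f)$
has no free summand. This gives the stated isomorphism with $a\ge0$.
Moreover, $V_x(f')$ is a direct summand of $L=V_x(b)$, whose largest
free summand has rank $n^D_x(b)$. Hence
$a\le n^D_x(b)=n^D_x(b-f)$. The last formula follows by taking
dimensions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Exists}]
List the $\F$-classes as $\Cl_1,\dots,\Cl_\ell$ in such a way that the
orders do not increase. Thus $\Cl_1=\{x_D\}$. We construct almost
source idempotents $s_1,\dots,s_\ell$ such that
\begin{itemize}
\item[(1)] the primitive summands of $s_\nu$ in $B^D$ have defects in
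$\Cl_1\cup\dots\cup\Cl_\nu$, and $m_{x_D}(s_\nu)=1$;
\item[(2)] the marks of $s_\nu$ are constant on each of
$\Cl_1,\dots,\Cl_\nu$;
\item[(3)] $s_\nu$ is contained in every $\F$-stable almost source
idempotent.
\end{itemize}
Let $s_1$ be a source idempotent. Conditions (1) and (2) are clear.
Condition (3) holds because every almost source idempotent $f$ has
$n^D_{x_D}(f)=m_{x_D}(f)\ge1$.

Suppose that $s_\nu$ has been constructed, and choose
$x_0\in\Cl_{\nu+1}$ as in Lemma \ref{lem:Extension}. Let $X$ be a set
of representatives for the $D$-conjugacy classes in $\Cl_{\nu+1}$. For
$x\in X$, let $g_x$ represent a morphism $N_D(x)\to D$ taking $x$ to
$x_0$. By (1) and (2), Lemma \ref{lem:Comparison} applies to $s_\nu$.
It gives integers $a_x$ with
\[ 0\le a_x\le n^D_x(b-s_\nu)\qquad\text{and}\qquad
   m_{x_0}(s_\nu)=m_x(s_\nu)+a_x|\Nb_D(x)|. \]
Decompose $b-s_\nu$ into orthogonal primitive idempotents of $B^D$.
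For each $x\in X$, select $a_x$ terms with defect $x$. Let $s_{\nu+1}$
be the sum of $s_\nu$ and all the selected terms.

We check that $s_{\nu+1}$ is an almost source idempotent. Let $j$ be a
selected term, with defect $x$, and suppose that $m_y(j)\neq0$, where
$y=(R,L')$ and $R\le D$. By Theorem \ref{thm:Puig}(a), we have
$y\le{}^dx$ for some $d\in D$. The Brauer pair of $y$ is therefore
contained in $(D,e_D)$, so that $y\in\Pt$. It follows that
$\Br_R(j)\in kC_G(R)e_R$ for all $R\le D$, as required.

By Theorem \ref{thm:Puig}(a), the selected terms have mark zero on
$\Cl_1,\dots,\Cl_\nu$. By parts (a) and (b) of that theorem, together
they add $a_x|\Nb_D(x)|$ to the mark at $x\in X$. So every mark of
$s_{\nu+1}$ on $\Cl_{\nu+1}$ equals $m_{x_0}(s_\nu)$. This proves (1)
and (2).

Finally, let $f$ be an $\F$-stable almost source idempotent, and let
$x\in X$. Since $s_\nu$ is contained in $f$, the module
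$V_x(g_x^{-1}s_\nu g_x)$ is isomorphic to a summand of
$V_x(g_x^{-1}fg_x)$. The former has a free summand of rank $a_x$, and
the latter is isomorphic to $V_x(f)$ by stability. Hence
$n^D_x(f)\ge a_x=n^D_x(s_{\nu+1})$. At all other local pairs,
$s_{\nu+1}$ and $s_\nu$ have the same numbers of primitive summands.
This proves (3).

The idempotent $s=s_\ell$ is $\F$-stable by (2) and Lemma
\ref{lem:AlmostSource}(b).
\end{proof}

\section{Cohomology and block varieties}\label{sec:Cohomology}
We now prove the last two parts of Theorem \ref{thm:Main}. Let $s$ be
the idempotent of Proposition \ref{prop:Exists}. The first result
holds for any characteristic biset, as in \cite[Proposition 5.5]{BLO}.

\begin{proposition}\label{prop:Transfer}
Let $t$ be the transfer of $\Omega_s$, and let $c\in k^\times$ be the
image of $|\Omega_s|/|D|$. Then $c^{-1}t$ is an $H^*(B)$-linear
projection of $H^*(D,k)$ onto $H^*(B)$.
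\end{proposition}
\begin{proof}
Since $\Omega_s$ is $\F$-generated, we have $t(\xi\eta)=\xi\,t(\eta)$
for $\xi\in H^*(B)$. Also $t(1)=c$, so $t(\xi)=c\xi$. For
$\psi\in\Hom_\F(P,D)$, the double coset formula shows that
$\psi^*\circ t$ depends only on the restriction of $\Omega_s$ along
$\psi$ on the right. Since $\Omega_s$ is $\F$-stable, the image of $t$
lies in $H^*(B)$.
\end{proof}

\begin{remark}
Sasaki \cite{Sa} conjectured that the transfer of the source algebra
has image $H^*(B)$. Proposition \ref{prop:Transfer} proves the
corresponding statement for $sBs$, for all blocks. We do not decide it
for the source algebra itself. Theorem \ref{thm:Counter} rules out a
proof by stability of the biset, but does not exclude the statement in
mod $p$ cohomology.
\end{remark}

For the rest of this section let $\Oh=k$. We use three known facts.
First, if $\varphi\colon Q\to D$ is injective and $N$ is a
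$kD$-module, then the variety of the restriction of $N$ along
$\varphi$ is the inverse image of $\Var_D(N)$ in $\Var_Q$ \cite{AS}.
Second, $\Var_B(M)=r(\Var_D(i M))$ for a source idempotent $i$
\cite{L1}. Third, every point of $\Var_D$ comes from an elementary
abelian subgroup, and the set $\Var_B$ is the colimit of the sets
$\Var_E$ over the elementary abelian subgroups $E\le D$ and the
morphisms of $\F$ between them (\cite{L1}, \cite[Proposition
5.1]{BLO}).

\begin{proposition}\label{prop:Variety}
For every $B$-module $M$ we have $\Var_D(sM)=r^{-1}(\Var_B(M))$.
\end{proposition}
\begin{proof}
Let $\varphi\colon E\to E'$ be a morphism of $\F$ between elementary
abelian subgroups, and let $w\in\Var_E$. Since $sM$ is $\F$-stable,
the first fact shows that $w$ maps into $\Var_D(sM)$ if and only if
$\varphi_*w$ does. By the third fact, $\Var_D(sM)$ is a union of
fibres of $r$. It remains to show that $r(\Var_D(sM))=\Var_B(M)$.

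One inclusion holds because $s$ contains a source idempotent $i$. For
the other, let $j$ be a primitive summand of $s$, with defect
$x=(Q,L)\in\Pt$. Let $g$ represent a morphism $\varphi\colon Q\to D$
with fully centralized image. By Lemma \ref{lem:AlmostSource}, we have
$m_x(g^{-1}ig)>0$, so $j_x$ is contained in $g^{-1}ig$ in $B^Q$. By
Theorem \ref{thm:Puig}(d), $jM$ is a summand of $\Ind_Q^DN$, where $N$
is the restriction of $iM$ along $\varphi$. The variety of
$\Ind_Q^DN$ is the image of $\Var_Q(N)$ in $\Var_D$. The inclusion of
$Q$ and the morphism $\varphi$ induce the same map
$\Var_Q\to\Var_B$. Therefore
\[ r(\Var_D(jM))\subseteq r(\varphi_*\Var_Q(N))\subseteq
   r(\Var_D(iM))=\Var_B(M).\qedhere \]
\end{proof}

\section{Source idempotents need not be retractive}\label{sec:Examples}
In this section we prove Theorem \ref{thm:Counter}. In
\ref{sub:Obstruction} we describe a local configuration that is
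incompatible with the stability of a source idempotent, and in
\ref{sub:Groups} we find it in the groups concerned.

Throughout, $B$ is the principal block and $i$ is a source idempotent.
Then $D$ is a Sylow $p$-subgroup of $G$. By Brauer's third main
theorem, each $e_Q$ is a principal block, and $\F$ is the fusion system
of $G$.

\subsection{A local obstruction}\label{sub:Obstruction}

\begin{proposition}\label{prop:Obstruction}
Let $z\in D$ have order $p$, and put $C=C_G(z)$. Let $Q$ be a proper
subgroup of $D$ with $z\in Q\le Z(C)$, and let $L$ be a simple module
in the principal block of $kC$. Suppose that
\begin{itemize}
\item[(a)] $z$ is $G$-conjugate to an element $z_0\in Z(D)$;
\item[(b)] $N_D(Q)\le C$, and $L$ is projective over $N_D(Q)/Q$;
\item[(c)] $L$ is projective over $\langle y\rangle$ for every
$G$-conjugate $y\in C$ of $z$ with $y\neq z$.
\end{itemize}
Then $i$ is not $\F$-stable. If $\Oh=k$ and $M=b\Ind_C^GL$, then
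$\Var_D(iM)\ne r^{-1}(\Var_B(M))$.
\end{proposition}
\begin{proof}
Note that the central $p$-subgroup $Q$ of $C$ acts trivially on $L$,
so (b) makes sense. We have $C_G(Q)=C$, so $x=(Q,L)$ lies in $\Pt$. By
(b), $N_D(x)=N_D(Q)$. The $k\Nb_D(x)$-module structure on $L$ is the
one obtained by restriction from $C$, by its uniqueness. Hence the
summand $V_x(i)$ of $L$ is free. But the defect of $i$ is $x_D\ne x$,
so $V_x(i)=0$ by Theorem \ref{thm:Puig}(b).

Put $E=\langle z\rangle$, and choose $g\in G$ with $gzg^{-1}=z_0$.
Since $C_G(E)=C_G(Q)$, we have $\Br_E(i)=\Br_Q(i)$. The subgroup
$\langle z_0\rangle$ is fully centralized, so Lemma
\ref{lem:AlmostSource} applies to it. We obtain
\begin{equation}\label{eq:TwoMarks}
\Br_E(i)L=0\qquad\text{and}\qquad\Br_E(g^{-1}ig)L\neq0.
\end{equation}
Thus $i$ is not $\F$-stable.

Now let $\Oh=k$ and $M'=\Ind_C^GL$. As a $kC$-module, $M'$ is the
direct sum of $L$ and the span $M''$ of the subspaces $h\otimes L$
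with $h\notin C$. If $z$ fixes such a coset $hC$, then $y=h^{-1}zh$
lies in $C$ and differs from $z$. By (c) and the Mackey formula, $M''$
is therefore projective over $E$. It follows that the Tate cohomology
group $\widehat H^0(E,M')$ is isomorphic to $L$ as a $kC$-module.

An idempotent $f\in B^E$ has the form $\Br_E(f)+\Tr_1^E(a)$ with
$a\in kG$, and the second term acts as zero on $\widehat H^0(E,M')$.
Hence
\[ \widehat H^0(E,fM)=\widehat H^0(E,fM')\cong\Br_E(f)L. \]
A $kE$-module is projective if and only if its $\widehat H^0$
vanishes. Taking $f=i$ and $f=g^{-1}ig$ in \eqref{eq:TwoMarks}, we see
that $iM$ is projective over $\langle z\rangle$ but not over
$\langle z_0\rangle$.

Let $w$ be a nonzero point of the line $\Var_E$. Its image in $\Var_D$
under the inclusion of $E$ lies outside $\Var_D(iM)$, while its image
under $z\mapsto z_0$ lies inside. These two points have the same image
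under $r$. So $\Var_D(iM)$ is not the inverse image of any subset of
$\Var_B$.
\end{proof}

By Theorem \ref{thm:Recognition}, it now suffices to verify the
hypotheses of Proposition \ref{prop:Obstruction} for the groups in
Theorem \ref{thm:Counter}.

\subsection{The groups}\label{sub:Groups}

\begin{proof}[Proof of Theorem \ref{thm:Counter} for $p=2$]
In $G=S_7$, take
\[ D=\langle(1\,2),(1\,3)(2\,4),(5\,6)\rangle,\qquad z=(1\,2),\qquad
   z_0=(5\,6),\qquad Q=\langle z\rangle. \]
Then (a) holds. We have $C=Q\times S_5$, where $S_5$ permutes
$\{3,\dots,7\}$, and $N_D(Q)=Q\times R$, where
$R=\langle(3\,4),(5\,6)\rangle$.

Let $W$ be the natural two-dimensional module of $A_5\cong SL_2(4)$,
and put $L=\Ind_{A_5}^{S_5}W$, with $Q$ acting trivially. An odd
permutation interchanges $W$ and its Frobenius twist, so $L$ is
simple. The only nonprincipal $2$-block of $A_5$ is that of the
Steinberg module, so $W$ lies in the principal block. Since $A_5$ has
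$2$-power index in $C$, its principal block is covered only by the
principal block of $C$. Hence $L$ lies in that block.

We have $S_5=A_5R$, and $R\cap A_5$ is generated by the involution
$(3\,4)(5\,6)$. This involution acts nontrivially on $W$, so $W$ is
free over $R\cap A_5$. By the Mackey formula, $L$ is free over $R$,
which proves (b). Every transposition in $C$ other than $z$ is
$C$-conjugate to $(3\,4)\in R$, which proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Counter} for odd $p$]
Let $U$ be the Sylow $p$-subgroup of $\mathbb F_q^\times$, let
$|U|=p^a$, and let $\zeta\in U$ have order $p$. Let $T\cong U^{p+1}$
be the group of diagonal matrices with entries in $U$, and let $c$ be
the permutation matrix of the cycle $(1\,2\cdots p)$. Then
$D=T\rtimes\langle c\rangle$ is a Sylow $p$-subgroup of
$G=GL_{p+1}(q)$. Take
\begin{gather*}
z=\diag(\zeta,1,\dots,1),\qquad z_0=\diag(1,\dots,1,\zeta),\\
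Q=\{\diag(u,v,\dots,v)\mid u,v\in U\}.
\end{gather*}
Then (a) holds, $C=GL_1(q)\times GL_p(q)$, and $z\in Q\le Z(C)$. An
element normalizing $Q$ preserves the first coordinate line, which is
the only one-dimensional common eigenspace of $Q$. So $N_D(Q)=T$, and
we have $T=Q\times R$, where
\[ R=\{\diag(1,u_2,\dots,u_p,1)\mid u_2,\dots,u_p\in U\}. \]

The $p$-part of $q^p-1$ is $p^{a+1}$. Let $\vartheta$ be a character
of $\mathbb F_{q^p}^\times$ of order $p^{a+1}$. Since
$\vartheta^q\neq\vartheta$ and $p$ is prime, $\vartheta$ has $p$
distinct Galois conjugates. It therefore determines an irreducible
cuspidal character $\chi$ of $GL_p(q)$, of degree
$\prod_{n=1}^{p-1}(q^n-1)$. We need two facts about $\chi$.
\begin{itemize}
\item[$\bullet$] When $p$ is odd and divides $q-1$, every irreducible
character of a general linear group over $\mathbb F_q$ whose
semisimple label is a $p$-element lies in the principal $p$-block
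\cite{FS}. This applies to $\chi$.
\item[$\bullet$] An irreducible cuspidal character remains irreducible
on the subgroup $H\le GL_p(q)$ of matrices with last row
$(0,\dots,0,1)$ \cite{Ge}.
\end{itemize}
Now $|H|=q^{p(p-1)/2}\chi(1)$, so the restriction of $\chi$ to $H$ has
$p$-defect zero. A reduction $L$ of $\chi$ modulo $p$ is thus simple
and projective as a $kH$-module. In particular it is a simple
$kGL_p(q)$-module. Letting $GL_1(q)$ act trivially, we obtain a simple
module in the principal block of $kC$.

Since $R\le H$, the module $L$ is projective over $R\cong N_D(Q)/Q$,
which proves (b). A $G$-conjugate of $z$ in $C$, other than $z$, has
its eigenvalue $\zeta$ in the factor $GL_p(q)$. It is therefore
$C$-conjugate to $\diag(1,\zeta,1,\dots,1)\in R$, which proves (c).
\end{proof}

\end{document}
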